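\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, fullpage, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\newcommand{\Zzz}{\mathbb Z}

\begin{document}

\title{Closed walks in the De Bruijn graph and the density\\
of local fingerprinting algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A local fingerprinting algorithm chooses one position in every window of $w$ consecutive letters, using only the contents of that window. Its density is the proportion of positions selected in a sequence of independent random letters. In 2003 Schleimer, Wilkerson and Aiken proved that the density is at least $1.5/(w+1)$, and the constant $1.5$ has not been improved since. We show that it is not the true constant: every local algorithm has density at least $1.5125/(w+1)$. The proof cuts a random closed walk in the De Bruijn graph at one of its selected positions. We also show that the optimal density is asymptotic to $\gamma/w$ for a constant $\gamma$, which is the same for all alphabets and for algorithms that only compare letters. The value of $\gamma$ is not determined here.
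\end{abstract}

\section{Introduction and preliminaries}

A standard tool for comparing long texts is the {\em winnowing} algorithm~\cite{SWA}, known in computational biology as the method of {\em minimizers}~\cite{Roberts}. A window of length $w$ slides along a sequence of numbers, and the position of the smallest number in each window is recorded. Two sequences that share $w$ consecutive entries then share a recorded entry. The cost of the method is its {\em density}, the proportion of positions recorded. For independent uniform entries the density equals
\begin{equation}
\frac{2}{w+1}.
\label{equation_winnowing}
\end{equation}

The guarantee on shared entries survives if ``the smallest number'' is replaced by any rule that depends only on the contents of the window. Schleimer, Wilkerson and Aiken~\cite{SWA} introduced such rules under the name {\em local algorithms}. They proved that each of them has density at least
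\begin{equation}
\frac{1.5}{w+1},
\label{equation_SWA}
\end{equation}
and they expected that this bound could be improved. Groot Koerkamp and Pibiri~\cite{GP} sharpened it to $1.5/(w+0.5)$, which leaves the leading constant unchanged.

Much more is known about {\em forward} algorithms, in which the chosen position never moves left as the window moves right. By counting on cycles of the De Bruijn graph, Kille, Groot Koerkamp, McAdams, Liu and Treangen~\cite{Kille} showed that~\eqref{equation_winnowing} is a lower bound for all of these. For general local algorithms their method again gives the constant $1.5$. Constructions over a fixed alphabet appear in~\cite{GK,MDK,ZKM_selection,ZKM_practical}. The difficulty in the general case is that a position can be chosen, abandoned and chosen again. One therefore cannot count selected positions by comparing neighboring windows.

Is the constant in~\eqref{equation_SWA} the true one? We answer this in the negative. In Theorem~\ref{theorem_main} we prove that every local algorithm has density at least
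\begin{equation}
\frac{121}{80\,(w+1)} = \frac{1.5125}{w+1}.
\label{equation_main}
\end{equation}
This exceeds $1.5/(w+0.5)$ for all $w \geq 60$. To our knowledge it is the first bound with a constant larger than $1.5$, for any alphabet. We also prove that $w$ times the optimal density has a limit $\gamma$. The same limit arises for binary strings, for DNA strings, and for rules that see only the relative order of the entries. Thus~\eqref{equation_SWA} is asymptotically unattainable in all these settings. Our gain is numerically small, and we do not close the gap between~\eqref{equation_winnowing} and~\eqref{equation_main}.

Our setup resembles the method of Ehrenborg, Kitaev and Steingr\'{\i}msson~\cite{EKS} for counting cycles in a graph of overlapping permutations. They read a closed walk as a periodic bi-infinite sequence and cut it, at points found in the sequence itself, into pieces that can be treated separately. The result is a cyclic composition. Here the cuts are the selected positions. From~\cite{Kille} we take the idea of averaging over closed walks, and from~\cite{SWA} the idea of comparing two disjoint windows.

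The new step is to cut a closed walk of length $2w+2$ at the position chosen by one window. Given that window, the choices made just after and just before the cut are independent. If the walk has only three selected positions, then one of these two choices must coincide with the choice of the opposite window. We show that this cannot happen too often.

The paper is organized as follows. Section~\ref{section_definitions} contains the definitions, and Section~\ref{section_compositions} expresses the density in terms of cyclic compositions. In Section~\ref{section_alphabets} we show that $\gamma$ exists and does not depend on the alphabet. The main result is stated in Section~\ref{section_main}, and its proof is completed in Sections~\ref{section_weight} and~\ref{section_upper}. Section~\ref{section_open} lists some open problems.

\section{Selection functions, closed walks and bi-infinite sequences}
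\label{section_definitions}

A {\em selection function} with window length $w$ is a Borel function
$$ f : [0,1]^{w} \longrightarrow \{0,1,\ldots,w-1\}. $$
Let $x = (x_{i})_{i \in \Zzz}$ be a bi-infinite sequence of letters in $[0,1]$. The {\em window starting at $i$} is the word $x_{i} \cdots x_{i+w-1}$, and it {\em chooses} the position $i + f(x_{i}, \ldots, x_{i+w-1})$. A position is {\em selected} if at least one window chooses it. Two facts follow at once.
\begin{itemize}
\item[(i)] Consecutive selected positions differ by at most $w$.
\item[(ii)] Whether $i$ is selected depends only on the $2w-1$ letters $x_{i-w+1}, \ldots, x_{i+w-1}$.
\end{itemize}
The {\em density} $d(f)$ is the probability that $0$ is selected when the letters are independent and uniform on $[0,1]$. Let $d(w)$ be the infimum of $d(f)$ over all selection functions with window length $w$.

Any probability distribution on a finite set, or on a cube $[0,1]^{m}$, is the image of the uniform distribution on $[0,1]$ under a Borel map. Hence $d(w)$ is also a lower bound when the letters are drawn independently from such a distribution.

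The {\em De Bruijn graph} has the words of length $w$ as its vertices, with an edge from $x_{0} \cdots x_{w-1}$ to $x_{1} \cdots x_{w}$. A closed walk of length $L$, with a given starting vertex, is the same thing as a bi-infinite sequence of period $L$. A {\em random closed walk} of length $L$ is obtained by taking $x_{0}, \ldots, x_{L-1}$ independent and uniform, and extending periodically.

The {\em standardization} of a word of distinct numbers is the permutation whose entries have the same relative order. Standardizing the vertices and edges of the De Bruijn graph gives the {\em graph of overlapping permutations} $G(w)$ studied in~\cite{EKS}. A rule that only compares letters is a function on the vertices of $G(w)$. Winnowing is an example.

Finally, for a real number $y$ we write $y_{+} = \max(y,0)$ and $y_{-} = \max(-y,0)$.

\section{Cyclic compositions}
\label{section_compositions}

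As in~\cite{EKS}, a {\em cyclic composition} of $L$ is a partition of the cycle $\Zzz_{L}$ into paths, called its {\em parts}. Fix a selection function $f$. On a closed walk of length $L$ the set of selected positions has period $L$. Starting a new part at every selected position yields a cyclic composition of $L$. We denote its number of parts by $N$.

\begin{proposition}
Every closed walk of length $L$ satisfies $N \geq \lceil L/w \rceil$. If $L \geq 2w-1$, then a random closed walk of length $L$ satisfies $\Exp(N) = L \cdot d(f)$.
\label{proposition_parts}
\end{proposition}
\begin{proof}
By (i), each part has size at most $w$. If $L \geq 2w-1$, then any $2w-1$ consecutive letters of a random closed walk are independent. By (ii), each of the $L$ positions is then selected with probability $d(f)$.
\end{proof}

This averaging argument is due to Kille et al.~\cite{Kille}. Taking $L = 2w+1$ recovers the bound of~\cite{GP}.

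\begin{corollary}
For all $w$ we have $d(w) \geq 3/(2w+1)$.
\label{corollary_old}
\end{corollary}

No other choice of $L \geq 2w-1$ gives a better constant. To go further, we will show that a fixed amount must be added to the trivial bound $\Exp(N) \geq 3$ when $L = 2w+2$.

\section{Finite alphabets and permutations}
\label{section_alphabets}

Before turning to the lower bound, we show that a single constant governs the usual versions of the problem.

\begin{proposition}
The limit $\gamma = \lim_{w \to \infty} w \cdot d(w)$ exists. It equals $\sup_{w} w \cdot d(w)$ and is at most $2$.
\label{proposition_limit}
\end{proposition}
\begin{proof}
Let $f$ have window length $w$, let $m \geq 1$, and set $r = \lceil w/m \rceil$. Group the letters into blocks of length $r$, and regard the blocks as new letters. Given $m$ consecutive blocks, apply $f$ to their first $w$ letters and choose the block containing the chosen position. Every block selected in this way contains a position selected by $f$. Hence $d(m) \leq \lceil w/m \rceil \cdot d(w)$. Letting $w$ grow gives $\liminf_{w} w \cdot d(w) \geq m \cdot d(m)$ for every $m$. The bound $\gamma \leq 2$ follows from~\eqref{equation_winnowing}.
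\end{proof}

In applications one selects among the $w$ subwords of length $k$ in a window of $w+k-1$ letters. Let $d_{q}(w,k)$ be the least density of a function $\{0,\ldots,q-1\}^{w+k-1} \longrightarrow \{0,\ldots,w-1\}$ on independent uniform letters. Let $d_{<}(w)$ be the least density of a selection function that depends only on the standardization of the window. From the definitions,
\begin{equation}
d_{q}(w,k) \geq d(w+k-1) \quad \text{ and } \quad d_{<}(w) \geq d(w).
\label{equation_comparison}
\end{equation}

The proof of the next result hashes short subwords, as in the analysis of random minimizers in~\cite{ZKM_practical}.

\begin{theorem}
Let $q \geq 2$, and let $k = k(w)$ satisfy $k/w \to 0$. Then both $w \cdot d_{q}(w,k)$ and $w \cdot d_{<}(w)$ tend to $\gamma$.
\label{theorem_alphabets}
\end{theorem}
\begin{proof}
By~\eqref{equation_comparison} we only need upper bounds. We may take $k=1$, since the last $k-1$ letters of a window can be ignored. Set $r = \lceil 4 \log_{2} w \rceil$ and $\ell = r^{2}$, and assume that $w > \ell$. Define the {\em type} of position $i$ to be the word $x_{i} \cdots x_{i+\ell-1}$ for a finite alphabet, and its standardization for real letters.

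We first show that positions $0$ and $j \geq 1$ have the same type with probability at most $4w^{-4}$. For a finite alphabet this probability is $q^{-\ell}$. For real letters there are two cases.
\begin{itemize}
\item If $j \geq r$, then the disjoint words $x_{0} \cdots x_{r-1}$ and $x_{j} \cdots x_{j+r-1}$ must have the same standardization. This has probability $1/r!$.
\item If $j < r$, then the walk in $G(\ell)$ closes up after $j$ steps. As in~\cite[Section~7]{EKS}, this makes the residue classes modulo $j$ monotone. Indeed, $x_{i} < x_{i+j}$ is equivalent to $x_{i+j} < x_{i+2j}$ for $0 \leq i < \ell-j$. Thus $x_{0}, x_{j}, \ldots, x_{(r-1)j}$ is monotone, which has probability $2/r!$.
\end{itemize}
The estimate follows since $r! \geq 2^{r-1} \geq w^{4}/2$.

Now let $f$ be a selection function with window length $v = w-\ell+1$. Give the possible types independent uniform labels in $[0,1]$. A window of length $w$ determines the types of its first $v$ positions, and we apply $f$ to their labels.

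Whether $0$ is selected depends on the labels of $2v-1$ consecutive positions. Conditionally on any letters for which these positions have distinct types, the labels are independent and uniform. There are fewer than $2w^{2}$ pairs of such positions, so the expected density is at most $d(f) + 8w^{-2}$. Some fixed labeling does at least as well. Hence $d_{q}(w,1)$ and $d_{<}(w)$ are at most $d(v) + 8w^{-2}$, and the result follows since $v/w \to 1$.
\end{proof}

\section{The density of local algorithms}
\label{section_main}

The following result is the core of the paper.

\begin{theorem}
For every selection function with window length $w$, a random closed walk of length $2w+2$ satisfies
$$ \Exp(N) \geq 3 + \frac{1}{40}. $$
\label{theorem_closed_walks}
\end{theorem}

Theorem~\ref{theorem_closed_walks} is proved in the next two sections. We attach a weight $U$ to the walk and show that $\Exp(U) \geq 1/20$. We then show that $U + U' \leq 4(N-3)$, where $U'$ is the weight of the same walk started halfway around.

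\begin{theorem}
For all $w \geq 1$ we have
$$ d(w) \geq \frac{121}{80\,(w+1)}. $$
In particular, $1.5125 \leq \gamma \leq 2$.
\label{theorem_main}
\end{theorem}
\begin{proof}
By Proposition~\ref{proposition_parts} and Theorem~\ref{theorem_closed_walks}, every selection function $f$ satisfies $(2w+2) \cdot d(f) \geq 121/40$. The bounds on $\gamma$ follow from Proposition~\ref{proposition_limit}.
\end{proof}

Together with~\eqref{equation_comparison} this gives:

\begin{corollary}
For all $q \geq 2$ and $w,k \geq 1$ we have
$$ d_{q}(w,k) \geq \frac{121}{80\,(w+k)} \quad \text{ and } \quad d_{<}(w) \geq \frac{121}{80\,(w+1)}. $$
\end{corollary}

\section{The weight of a closed walk}
\label{section_weight}

Fix a selection function, set $n = w+1$, and let $x$ be a random closed walk of length $2n$. To avoid ties, let $\xi_{0}, \ldots, \xi_{2n-1}$ be uniform on $[0,1)$, independent of each other and of $x$, and extend them with period $2n$. For $j \in \Zzz$, {\em block $j$} is the set of positions $jn, \ldots, jn+w$. Let $A$ denote the list of pairs $(x_{i},\xi_{i})$ in block $0$, and $B$ the list in block $1$. Then $A$ and $B$ are independent and have the same distribution.

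Let $p$ and $p'$ be the positions chosen by the windows starting at $0$ and at $n$. They lie in blocks $0$ and $1$, respectively. Let $F$ be the distribution function of $p + \xi_{p}$, which is continuous. Define the {\em height} of a position by
$$ h(jn+i) = j + F(i + \xi_{jn+i}) \qquad \text{for } j \in \Zzz \text{ and } 0 \leq i \leq w. $$
Then $j \leq h \leq j+1$ on block $j$, and $h(i+2n) = h(i)+2$. The numbers
$$ u = h(p) \quad \text{ and } \quad u' = h(p') - 1 $$
are uniform on $[0,1]$. The first is a function of $A$ and the second is a function of $B$.

\begin{claim}
The function $h$ is weakly increasing, and $h(i') \leq h(i) + 1$ whenever $i \leq i' \leq i+w$.
\label{claim_height}
\end{claim}
\begin{proof}
The first statement holds since $F$ is weakly increasing and $0 \leq \xi_{i} < 1$. The second is clear if $i$ and $i'$ lie in the same block. Otherwise $i'$ lies in the block after that of $i$, and its offset in that block is strictly smaller than the offset of $i$. The statement again follows from the monotonicity of $F$.
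\end{proof}

We now cut the walk at $p$. Let $a$ be the position chosen by the window starting at $p+1$. Let $b$ be the position chosen by the window starting at $p+n+1$, which ends at $p+2n-1$. Thus
\begin{equation}
p < a < p+n < b < p+2n.
\label{equation_order}
\end{equation}
Set
$$ s = h(a) - 1 \quad \text{ and } \quad t = 2 - h(b). $$
These measure how far $a$ and $b$ reach into block $1$ from its two ends. Since $a \leq p+w$ and $p+2n \leq b+w$, Claim~\ref{claim_height} gives
\begin{equation}
u-1 \leq s \leq u \quad \text{ and } \quad -u \leq t \leq 1-u.
\label{equation_ranges}
\end{equation}

\begin{claim}
Conditionally on $A$, the variables $s$ and $t$ are independent, and $u'$ is uniform on $[0,1]$.
\label{claim_independent}
\end{claim}
\begin{proof}
The list $A$ determines $p$. Given $A$, the variable $s$ is a function of the pairs $(x_{i},\xi_{i})$ with $n \leq i < p+n$, and $t$ is a function of those with $p+n < i < 2n$. These two sets of pairs are disjoint and independent of $A$. The last statement holds since $u'$ is a function of $B$.
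\end{proof}

Note that $u'$ need not be independent of $s$ or $t$. We next define three more quantities.
\begin{itemize}
\item Let $c = u'$ if $u' < u$, and let $c = 1-u'$ otherwise.
\item Let $I = 0$ if $p' \in \{a,b\}$, and let $I = 1$ otherwise.
\item Let $J = 0$ if $s+t \geq 0$. Otherwise let $J \in \{1,2\}$ be the number of negative terms among $s$ and $t$.
\end{itemize}
The {\em weight} of the walk is
$$ U = s + t - c + I + J. $$

\begin{proposition}
The weight satisfies $\Exp(U) \geq 1/20$.
\label{proposition_mean}
\end{proposition}

We treat the positive and negative parts of $s$ and $t$ separately. In the next two claims, all probabilities and expectations are conditional on $A$. We write
$$ m = \min(u,1-u) \quad \text{ and } \quad g = \sqrt{2m}, $$
so that $0 \leq g \leq 1$.

\begin{claim}
We have
$$ \Exp(s_{+} + t_{+} - c) + \Prob(a < p' < b) \geq \frac{g^{3}}{3} - \frac{g^{4}}{4}. $$
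\label{claim_positive}
\end{claim}
\begin{proof}
Write $\eta = \Prob(a < p' < b)$. Let $\alpha$ and $\beta$ be the quantile functions of $s_{+}$ and $t_{+}$. That is, for $0 < y \leq 1$, the number $\alpha(y)$ is the least $v \geq 0$ with $\Prob(s \leq v) \geq y$, and similarly for $\beta$. Then $\Exp(s_{+}) = \int_{0}^{1} \alpha$ and $\Exp(t_{+}) = \int_{0}^{1} \beta$.

Suppose that $s \leq \alpha(y)$ and $t \leq \beta(z)$. By Claim~\ref{claim_independent} this event has probability at least $yz$. If $p' \leq a$, then $u' \leq s \leq \alpha(y)$. If $p' \geq b$, then $1-u' \leq t \leq \beta(z)$. Otherwise $a < p' < b$. Since $u'$ is uniform, a union bound gives
\begin{equation}
yz \leq \alpha(y) + \beta(z) + \eta \qquad \text{for all } 0 < y,z \leq 1.
\label{equation_Young}
\end{equation}

Assume that $u \geq 1/2$. The other case follows by exchanging $\alpha$ and $\beta$. By~\eqref{equation_ranges} we have $\beta(1) \leq m$. Apply~\eqref{equation_Young} with $z = y+1-g$ when $y \leq g$, and with $z = 1$ when $y > g$. Since $\beta \geq 0$, we obtain
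\begin{align*}
\Exp(s_{+} + t_{+})
& \geq \int_{0}^{g} \bigl( \alpha(y) + \beta(y+1-g) \bigr) \, dy + \int_{g}^{1} \alpha(y) \, dy \\
& \geq \int_{0}^{g} y\,(y+1-g) \, dy + \int_{g}^{1} (y-m) \, dy - \eta \\
& = \frac{1}{2} - \frac{g^{3}}{6} - m + mg - \eta
= \frac{1}{2} - m + \frac{g^{3}}{3} - \eta ,
\end{align*}
where the last step uses $m = g^{2}/2$. On the other hand,
$$ \Exp(c) = \frac{u^{2} + (1-u)^{2}}{2} = \frac{1}{2} - m + m^{2}. $$
Subtracting, and using $m^{2} = g^{4}/4$, proves the claim.
\end{proof}

\begin{claim}
We have
$$ \Exp(s_{-} + t_{-}) \leq \Exp(J) + \Prob(p' < a) + \Prob(p' > b). $$
\label{claim_negative}
\end{claim}
\begin{proof}
If $u' < s$, then $h(p') < h(a)$ and hence $p' < a$. So for every $y \in [0,1]$,
$$ y = \Prob(u' < y) \leq \Prob(s < y) + \Prob(u' < s) \leq \Prob(s < y) + \Prob(p' < a). $$
Put $y = -t$ and integrate against the distribution of $t$ over $[-1,0)$. Since $s$ and $t$ are independent, this gives
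$$ \Exp(t_{-}) \leq \Prob(t < 0 \text{ and } s+t < 0) + \Prob(p' < a). $$
Likewise, $1-u' < t$ implies $p' > b$. Hence $y \leq \Prob(t < y) + \Prob(p' > b)$ for $y \in [0,1]$, and
$$ \Exp(s_{-}) \leq \Prob(s < 0 \text{ and } s+t < 0) + \Prob(p' > b). $$
Adding the two bounds gives the claim, by the definition of $J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition_mean}]
The event $I = 1$ is the disjoint union of the events $p' < a$, $a < p' < b$ and $p' > b$. Hence Claims~\ref{claim_positive} and~\ref{claim_negative} yield
$$ \Exp(U \mid A) \geq \frac{g^{3}}{3} - \frac{g^{4}}{4}. $$
Since $u$ is uniform on $[0,1]$, so is $g^{2} = 2m$. Thus $g$ has density $2g$ on $[0,1]$, and
\[
\Exp(U) \geq \int_{0}^{1} \left( \frac{g^{3}}{3} - \frac{g^{4}}{4} \right) 2g \, dg
= \frac{2}{15} - \frac{1}{12} = \frac{1}{20}. \qedhere
\]
\end{proof}

\section{The weight and the number of parts}
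\label{section_upper}

Starting the same closed walk at position $n$ exchanges $A$ and $B$. We mark the resulting quantities with a prime. Explicitly, $a'$ and $b'$ are chosen by the windows starting at $p'+1$ and $p'+n+1$, so that $p' < a' < b' < p'+2n$. Moreover,
$$ s' = h(a') - 2 \quad \text{ and } \quad t' = 3 - h(b'). $$
The role of $p'$ is now played by $p+2n$. Thus $I' = 0$ exactly when $p+2n \in \{a',b'\}$, while $c' = u$ if $u < u'$ and $c' = 1-u$ otherwise. The weights $U$ and $U'$ have the same distribution.

\begin{example}
Let $w = 3$, and apply winnowing to the closed walk of length $8$ whose letters $x_{0}, \ldots, x_{7}$ have the relative order $51762834$. The selected positions are $1$, $4$ and $6$ modulo $8$, so $N = 3$. We have $p = 1$, $a = p' = 4$, $b = a' = 6$ and $b' = 9$.

Here $F(z) = z/3$ for $0 \leq z \leq 3$. If every $\xi_{i}$ equals $1/2$, then $u = 1/2$ and $u' = s = t = c = 1/6$, so $U = 1/6$. From the other starting point, $s' = -1/6$ and $t' = c' = 1/2$, so $U' = -1/6$.
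\end{example}

The cancellation in this example occurs on every walk with three parts. More generally:

\begin{proposition}
If $u \neq u'$, then $U + U' \leq 4(N-3)$.
\label{proposition_pointwise}
\end{proposition}

By~\eqref{equation_order} we have $N \geq 3$. The proposition follows from Claims~\ref{claim_three}, \ref{claim_four} and~\ref{claim_five} below.

\begin{claim}
If $N = 3$ and $u \neq u'$, then $U + U' = 0$.
\label{claim_three}
\end{claim}
\begin{proof}
The selected positions in $[p,p+2n)$ are exactly $p$, $a$ and $b$. Hence $p' \in \{a,b\}$ and $I = 0$. No position between $a$ and $b$ is selected, so $b \leq a+w$ by (i). Claim~\ref{claim_height} then gives $s+t = 1 - (h(b)-h(a)) \geq 0$, that is, $J = 0$. In the same way, $I' = J' = 0$.

If $p' = b$, then the two selected positions following $p'$ are $p+2n$ and $a+2n$, so $a' = p+2n$. Exchanging the two starting points if necessary, we may therefore assume that $p' = a$.

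Then $u' = s \leq u$, and so $u' < u$. This gives $c = s$ and $c' = 1-u$. The two selected positions following $p'$ are $a' = b$ and $b' = p+2n$. Hence $s' = -t$ and $t' = 1-u$. We conclude that $U = t$ and $U' = -t$.
\end{proof}

For the remaining cases we use two simple bounds. By~\eqref{equation_ranges} we have $s+t \leq 1$. Moreover $c \geq 0$, and $s+t < 0$ whenever $J \geq 1$. Therefore
\begin{equation}
U \leq 2 \ \text{ if } J \leq 1,
\qquad \text{ and } \qquad
U \leq 3 + s + t \leq 3 \ \text{ if } J = 2.
\label{equation_bounds}
\end{equation}
The same bounds hold for the primed quantities.

\begin{claim}
If $N = 4$, then $U + U' \leq 4$.
\label{claim_four}
\end{claim}
\begin{proof}
If $J \leq 1$ and $J' \leq 1$, this follows from~\eqref{equation_bounds}. By symmetry we may thus assume that $J = 2$, that is, $h(a) < 1$ and $h(b) > 2$. Then $a$ lies in block $0$ and $b$ lies in block $2$. So the four selected positions in $[p,p+2n)$ are $p < a < p' < b$.

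It follows that $a' < b'$ are two of the three positions
$$ b \; < \; p+2n \; < \; a+2n. $$
All three lie in block $2$. Hence $s' \geq 0$ and $t' \geq 0$, which gives $J' = 0$.

If $p+2n \in \{a',b'\}$, then $I' = 0$ and $U' \leq s'+t' \leq 1$, while $U \leq 3$. Otherwise $a' = b$ and $b' = a+2n$, so that $s' = -t$ and $t' = -s$. Then $U' \leq 1-s-t$, while $U \leq 3+s+t$. In both cases $U + U' \leq 4$.
\end{proof}

\begin{claim}
If $N \geq 5$, then $U + U' \leq 4(N-3)$.
\label{claim_five}
\end{claim}
\begin{proof}
By~\eqref{equation_bounds} the left hand side is at most $6$, and the right hand side is at least $8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_closed_walks}]
Since $u \neq u'$ with probability one, Propositions~\ref{proposition_mean} and~\ref{proposition_pointwise} give
\[
4 \cdot \Exp(N-3) \geq \Exp(U) + \Exp(U') \geq \frac{1}{10}. \qedhere
\]
\end{proof}

\begin{remark}
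The argument never compares the choices of two neighboring windows. This is why it is unaffected by algorithms that leave a position and later return to it.
\end{remark}

\section{Open problems}
\label{section_open}

We end with some questions raised by these results.

\begin{question}
What is the value of $\gamma$? We have no reason to think that $121/80$ is close to it. For winnowing, the expectation in Theorem~\ref{theorem_closed_walks} equals $4$.
\end{question}

\begin{question}
The bound for forward algorithms in~\cite{Kille} uses closed walks of length $w+1$, whereas ours uses length $2w+2$. Can closed walks of lengths between these two give a substantially better bound for local algorithms?
\end{question}

\begin{question}
Proposition~\ref{proposition_limit} expresses $\gamma$ as a supremum. How fast does $w \cdot d(w)$ approach it? Is $d_{<}(w) = d(w)$ for any $w \geq 3$?
\end{question}

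\begin{question}
When $k$ is proportional to $w$, the best lower bounds for $d_{q}(w,k)$ come from the analogue of Proposition~\ref{proposition_parts} in~\cite{Kille}. Can they also be improved by cutting a closed walk at a selected position?
\end{question}

\begin{thebibliography}{99}

\bibitem{EKS}
{\sc R.\ Ehrenborg, S.\ Kitaev and E.\ Steingr\'{\i}msson},
Number of cycles in the graph of $312$-avoiding permutations,
{\it J.\ Combin.\ Theory Ser.\ A} {\bf 129} (2015), 1--18; arXiv:1310.1520.

\bibitem{GK}
{\sc R.\ Groot Koerkamp},
The anti-lexicographic SUS-anchor: an empirically optimal selection scheme,
{\it WABI 2026}, LIPIcs {\bf 390}, article 22; arXiv:2606.01190.

\bibitem{GP}
{\sc R.\ Groot Koerkamp and G.\ E.\ Pibiri},
The mod-minimizer: a simple and efficient sampling algorithm for long $k$-mers,
{\it WABI 2024}, LIPIcs {\bf 312}, article 11.

\bibitem{Kille}
{\sc B.\ Kille, R.\ Groot Koerkamp, D.\ McAdams, A.\ Liu and T.\ J.\ Treangen},
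A near-tight lower bound on the density of forward sampling schemes,
{\it Bioinformatics} {\bf 41} (2025), btae736.

\bibitem{MDK}
{\sc G.\ Mar\c{c}ais, D.\ DeBlasio and C.\ Kingsford},
Asymptotically optimal minimizers schemes,
{\it Bioinformatics} {\bf 34} (2018), i13--i22.

\bibitem{Roberts}
{\sc M.\ Roberts, W.\ Hayes, B.\ R.\ Hunt, S.\ M.\ Mount and J.\ A.\ Yorke},
Reducing storage requirements for biological sequence comparison,
{\it Bioinformatics} {\bf 20} (2004), 3363--3369.

\bibitem{SWA}
{\sc S.\ Schleimer, D.\ S.\ Wilkerson and A.\ Aiken},
Winnowing: local algorithms for document fingerprinting,
{\it Proc.\ ACM SIGMOD} (2003), 76--85.

\bibitem{ZKM_selection}
{\sc H.\ Zheng, C.\ Kingsford and G.\ Mar\c{c}ais},
Lower density selection schemes via small universal hitting sets with short remaining path length,
arXiv:2001.06550 (2020).

\bibitem{ZKM_practical}
{\sc H.\ Zheng, C.\ Kingsford and G.\ Mar\c{c}ais},
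Improved design and analysis of practical minimizers,
{\it Bioinformatics} {\bf 36} (2020), i119--i127.

\end{thebibliography}

\end{document}
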